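# Exact Bahadur efficiency of pattern-based independence tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counts of patterns of length four in a rank plot yield tests of independence that detect every alternative. Baringhaus and Grübel (2026) obtained the local Bahadur efficiencies of six such tests along smooth one-parameter families. We remove the restrictions on the test, on the alternative, and on the order of the limits. We first show that every consistent linear statistic in patterns of length four is constant on the cosets of the Klein four-group, and we derive the limiting null distributions for this whole class. We then prove that each of these tests has an exact Bahadur slope at every dependent copula. The resulting formula for the required sample size holds uniformly up to the hypothesis, so that the local Bahadur and limiting Pitman efficiencies are instances of one double limit. As an application, the test of Crudele, Dukes and Noel is more efficient than all six earlier tests against local Farlie–Gumbel–Morgenstern alternatives.

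## 1. Introduction

There are many tests of independence, and a natural way to choose between them is to ask how many observations each one needs. Rank tests that count patterns are attractive candidates, since they are distribution free and some of them detect any form of dependence. In combinatorics the latter property is known as forcing quasirandomness. In this paper we determine the sample size needed at small levels by every such test that uses patterns of length at most four.

We begin with the notation. Let $Z_i=(X_i,Y_i)$, $i\in\mathbb N$, be independent with distribution $\mu$ and continuous marginals. As only ranks are used, we take $\mu$ from the set $\mathcal C$ of copulas, regarded as probability measures on $[0,1]^2$ with uniform marginals. The hypothesis is that $\mu$ is the uniform distribution $P_0$.

Let $\Pi_n\in\mathbb S_n$ map the $x$-ranks of $Z_1,\dots,Z_n$ to their $y$-ranks. For $\sigma\in\mathbb S_k$ let $t(\sigma,\pi)$ be the proportion of $k$-sets of positions at which $\pi$ is order isomorphic to $\sigma$. A centered *linear pattern statistic of degree $k$* and its mean are

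$$T_n=\sum_{\sigma\in\mathbb S_k}a_\sigma\,t(\sigma,\Pi_n),\qquad b(\mu)=E_\mu T_k,\qquad\text{where }\sum_\sigma a_\sigma=0 .$$

We call $T=(T_n)_{n\ge k}$ *nonnegative* if $b\ge0$ on $\mathcal C$, and *consistent* if $b(\mu)>0$ for all $\mu\ne P_0$. The attained level is $L_n=P_0(T_n\ge t)|_{t=T_n}$. The sample size needed for power $\beta$ at level $\alpha$ is

$$N_T(\alpha,\beta,\mu)=\inf\{m:\ P_\mu(L_n\le\alpha)\ge\beta\ \text{ for all }n\ge m\}.$$

Classical nonnegative examples are due to Hoeffding [Hoe] and to Blum, Kiefer and Rosenblatt [BKR], with degrees five and six. Yanagimoto [Ya] and Bergsma and Dassios [BD] found a consistent statistic $T^B$ of degree four, whose limiting null distribution is given in [NWD]. Chan et al. [Ch] added four more, $T^C,T^D,T^E,T^F$, and Crudele, Dukes and Noel [CDN] found another, which we denote by $T^*$. Exact Bahadur slopes of linear rank statistics go back to Woodworth [Wo]. For local efficiencies of omnibus tests of independence see [Ni].

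The closest earlier work is that of Baringhaus and Grübel [BG]. They treat $T^B,\dots,T^F$ and $T^{DE}=T^D+T^E$ along families $\mu_\theta$ with densities $1+\theta q_\theta$, where $q_\theta$ converges in $L^2$. For $T^B$, $T^F$ and $T^{DE}$ they obtain exact slopes for small $|\theta|$ from a theorem of Nikitin and Ponikarov [NP]. That theorem needs a simple largest eigenvalue, so for $T^C,T^D,T^E$ they obtain bounds instead. Their Theorem 16 identifies the limit of the ratio of sample sizes when first $\alpha\to0$ and then $\theta\to0$. The reverse order is treated through Wieand's criterion [Wi].

To state our main result, let $H(\nu)$ be the relative entropy of $\nu$ with respect to $P_0$, let $b^*=\max_{\mathcal C}b$, and put

$$J(t)=\inf\{H(\nu):\ \nu\in\mathcal C,\ b(\nu)\ge t\},\qquad 0\le t\le b^*. \tag{1}$$

Theorem 9 shows that, for every consistent $T$ of degree four and every $t_0<b^*$,

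$$\lim_{\alpha\downarrow0}\ \sup_{\mu:\ 0<b(\mu)\le t_0}\left|\frac{N_T(\alpha,\beta,\mu)\,J(b(\mu))}{\log(1/\alpha)}-1\right|=0 . \tag{2}$$

This improves on [BG] in three ways.

- The coefficients $a_\sigma$ are arbitrary, subject only to consistency. The tests of [Hoe] and [BKR] are covered as well.
- The alternative may be far from $P_0$ and need not have a density. For any two of the six tests in [BG], the exact Bahadur efficiency exists at every $\mu\neq P_0$ (Corollary 10).
- The level and the alternative may approach their limits at any relative speed (Corollary 11).

The large deviation principle behind (1) is known. The difficulty is the continuity of $J$, which can fail for consistent statistics of higher degree (Remark 12). In degree four we deduce it from a structure theorem for the class of all consistent statistics (Theorem 4).

Section 2 contains background material. Section 3 treats the structure of the statistics and their null distributions, Section 4 the efficiencies, and Section 5 gives examples.

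## 2. Notation and background

We write $\|a\|=\max_\sigma|a_\sigma|$. For a function $q$ on the unit square, $qP_0$ is the signed measure with density $q$, and $\|q\|_1,\|q\|_2$ refer to $P_0$.

### 2.1. Permutations

The set $\mathcal C$ is convex and weakly compact. For $\pi\in\mathbb S_n$ let $\mu_\pi$ be the uniform distribution on the union of the cells $(i,\pi_i)$ of the $n\times n$ grid. These copulas are dense in $\mathcal C$, and $b$ is continuous on $\mathcal C$; see [Hop]. Among $k$ points drawn from $\mu_\pi$, two share a cell with probability at most $\binom k2/n$. Hence

$$|T_n-b(\mu_{\Pi_n})|\le k^2\|a\|/n. \tag{3}$$

The mean $b(\nu)$ is defined for every probability measure $\nu$ with atomless marginals, and it equals the value of $b$ at the copula of $\nu$.

### 2.2. Quasirandomness

A linear combination of patterns *forces quasirandomness* if, after centering, $b$ vanishes only at $P_0$. Since $\mathcal C\setminus\{P_0\}$ is connected, this means that $T$ or $-T$ is consistent. Frequencies of shorter patterns are linear in those of length four, so degree four includes all smaller degrees.

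Let $V=\{1234,2143,3412,4321\}$ be the Klein four-group. Table 1 lists its cosets and specifies the sets $B,\dots,F$ of [Ch], labelled as in [BG]. The last five columns are explained in Section 3.

| coset | contained in | $a^*$ | $e_{00}$ | $e_{01}$ | $e_{10}$ | $e_{11}$ | sgn |
|---|---|---|---|---|---|---|---|
| 1234, 2143, 3412, 4321 | $B,C,F$ | 4 | 2/3 | 0 | 0 | 2 | 1 |
| 2134, 1243, 3421, 4312 | $B,F$ | 2 | −1/3 | 1 | 1 | 1 | −1 |
| 1324, 3142, 2413, 4231 | $D,E$ | 2 | −1/3 | −1 | −1 | 1 | −1 |
| 3214, 2341, 1432, 4123 | $C,F$ | 1 | 2/3 | 0 | 0 | −2 | −1 |
| 2314, 3241, 1423, 4132 | $E$ | 1 | −1/3 | −1 | 1 | −1 | 1 |
| 3124, 1342, 2431, 4213 | $D$ | 1 | −1/3 | 1 | −1 | −1 | 1 |

*Table 1. The cosets of $V$ in $\mathbb S_4$.*

The coefficients of $T^B,T^C,T^F,T^D,T^E,T^*$ are the centered versions of $1_B,1_C,1_F,-1_D,-1_E,a^*$, respectively. These statistics are consistent [Ch, CDN].

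### 2.3. $U$-statistics

We write $U_n(g)$ for the $U$-statistic with kernel $g$, and refer to [Se, Chapter 5] for the general theory. We have $T_n=U_n(h)$, where $h(z_1,\dots,z_k)$ is the coefficient of the pattern formed by $z_1,\dots,z_k$, and $h=0$ if there are ties.

Let $h_j^\nu$ result from integrating $h$ against $\nu$ in its last $k-j$ arguments, and put $h_j=h_j^{P_0}$. If $\nu$ and $\nu+\eta$ are probability measures with atomless marginals, then

$$b(\nu+\eta)=b(\nu)+\sum_{j=1}^k\binom kj\int h_j^\nu\,d\eta^{\otimes j}. \tag{4}$$

The $j$th integral is at most $\|a\|\,\|\eta\|^j$ in absolute value, where $\|\eta\|$ is the total variation norm. For $q\in L^1(P_0)$ put

$$Q_\nu(q)=\iint h_2^\nu(z,z')\,q(z)\,q(z')\,dz\,dz'.$$

Let $K$ be the integral operator on $L^2(P_0)$ with kernel $h_2$. Its positive eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenfunctions $\varphi_i$.

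**Lemma 1.** *Let $T$ be nonnegative.*

*(a) For all $\mu\in\mathcal C$ we have $\zeta:=\operatorname{var}_\mu h_1^\mu(Z_1)\le2^k\|a\|\,b(\mu)$. Consequently there is a constant $c$, depending only on $T$, such that*

$$\operatorname{var}_\mu T_n\le c\,\bigl(b(\mu)/n+1/n^2\bigr). \tag{5}$$

*(b) We have $h_1=0$ a.e., and $K$ is positive semidefinite. Each $\varphi_i$ is bounded, and $\varphi_iP_0$ has vanishing marginals.*

*Proof.* (a) Let $f=h_1^\mu-b(\mu)$ and $\epsilon=(2^k\|a\|)^{-1}$. Then $\epsilon|f|\le1$, so $(1-\epsilon f)\mu$ is a probability measure with atomless marginals. Also $\|\epsilon f\mu\|\le\epsilon\sqrt\zeta\le1$. By (4),

$$0\le b(\mu)-k\epsilon\zeta+2^k\|a\|\epsilon^2\zeta=b(\mu)-(k-1)\epsilon\zeta .$$

The variance formula for $U$-statistics gives $\operatorname{var}_\mu T_n\le k^2\zeta/n+k^4\|a\|^2/n^2$, and (5) follows.

(b) Part (a) with $\mu=P_0$ gives $h_1=0$, hence $K1=0$. For bounded centered $q$, (4) now gives

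$$0\le b((1+\theta q)P_0)=\tbinom k2\theta^2\langle Kq,q\rangle+O(|\theta|^3).$$

So $K$ is positive semidefinite. If $q$ depends on one coordinate only, then $(1+\theta q)P_0$ is a product measure. In this case $\langle Kq,q\rangle=0$ and therefore $Kq=0$. The $\varphi_i$ are thus orthogonal to all functions of one coordinate. They are bounded because $h_2$ is. ∎

An inequality of the type in (a) is imposed as a condition on the alternatives by Drton, Han and Shi [DHS], who verify it in the Gaussian case.

### 2.4. Large deviations

We use three known results.

**(LD)** Under $P_0$, the sequence $\mu_{\Pi_n}$ satisfies the large deviation principle on $\mathcal C$ with speed $n$ and good rate function $H$; see [Tr] and [Mu, Theorem 4.1].

**(MD)** Let $\bar W_n$ be the mean of $n$ i.i.d. bounded centered random vectors with identity covariance matrix. If $t_n\to0$ and $nt_n\to\infty$, then $\bar W_n/\sqrt{t_n}$ satisfies the large deviation principle with speed $nt_n$ and rate function $|x|^2/2$; see [DZ, Theorem 3.7.1].

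**(BI)** Let $g$ be a completely degenerate symmetric kernel of order $j$, with $|g|\le M$ and $L^2$-norm at most $v$. By [AG, Proposition 2.3(c)] there are $c_1,c_2>0$, depending only on $j$, such that for all $s>0$

$$P(|U_n(g)|\ge s)\le c_1\exp\left(-\frac{c_2\,n\,s^{2/j}}{v^{2/j}+(Ms^{1/j})^{2/(j+1)}}\right).$$

## 3. Structure and limiting null distributions

In this section $k=4$. We first show that positivity of $K$ rules out a jump of $h_2$ on the diagonal, and that this forces a symmetry of the coefficients. We then choose a basis of the remaining space in which $Q_\nu$ can be evaluated, for every $\nu$, on perturbations that move mass between the corners of a rectangle. The two steps lead to Theorem 4.

**Proposition 2.** *If $T$ is nonnegative and of degree four, then $a$ is constant on the cosets of $V$.*

*Proof.* Let $B_{r,i}(x)=\binom r{i-1}x^{i-1}(1-x)^{r+1-i}$, $1\le i\le r+1$, be the Bernstein basis of degree $r$. Conditioning on the two ranks of the point $(x,y)$ gives

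$$h_1(x,y)=\frac16\sum_{i,j=1}^4B_{3,i}(x)B_{3,j}(y)\sum_{\sigma:\,\sigma_i=j}a_\sigma .$$

By Lemma 1(b), therefore,

$$\sum_{\sigma:\,\sigma_i=j}a_\sigma=0\qquad\text{for all }i,j. \tag{6}$$

The function $h_2(z_1,z_2)$ is a polynomial on each of the four regions determined by the signs of $x_1-x_2$ and $y_1-y_2$, and it is symmetric. So it has limits $h^+(z)$ and $h^-(z)$ as $z_1,z_2\to z\in(0,1)^2$ through concordant and discordant pairs, respectively. If $z_1,z_2$ lie in the square of side $\delta$ centered at $z$, then

$$h_2(z_1,z_2)=\frac{h^+(z)+h^-(z)}2+\frac{h^+(z)-h^-(z)}2\operatorname{sign}\bigl((x_1-x_2)(y_1-y_2)\bigr)+O(\delta).$$

Let $q$ be the difference of the uniform probability densities on the lower left and upper right quarters of this square. Then $\langle Kq,q\rangle=h^-(z)-h^+(z)+O(\delta)$. The other two quarters give the opposite sign. Since $K$ is positive semidefinite, $h^+=h^-$.

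For $i,i',j,j'\in\{1,2,3,4\}$ define

$$d(i,i';j,j')=\sum_{\sigma:\,\sigma_i=j,\ \sigma_{i'}=j'}a_\sigma\ -\sum_{\sigma:\,\sigma_i=j',\ \sigma_{i'}=j}a_\sigma .$$

In the limit, two points close to $(x,y)$ have $x$-ranks $\{i,i+1\}$ and $y$-ranks $\{j,j+1\}$ with probability $B_{2,i}(x)B_{2,j}(y)$. Given this event, the two remaining points are equally likely to be concordant or discordant. Hence

$$h^+(x,y)-h^-(x,y)=\frac12\sum_{i,j=1}^3B_{2,i}(x)B_{2,j}(y)\,d(i,i+1;j,j+1).$$

It follows that $d(i,i+1;j,j+1)=0$ for $i,j\le3$.

As a matrix in $(i,i')$, and also as a matrix in $(j,j')$, the array $d$ is antisymmetric and, by (6), has zero row sums. An antisymmetric $4\times4$ matrix $M$ with zero row sums and $M_{12}=M_{23}=M_{34}=0$ vanishes: rows 2, 3 and 1 give $M_{24}=0$, $M_{31}=0$ and $M_{14}=0$ in turn. Apply this first in $(i,i')$ with $j'=j+1$, and then in $(j,j')$. We obtain $d\equiv0$.

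Finally, let $g=(i\,i')$ and $g'$ be disjoint transpositions. The equation $d(i,i';\sigma_i,\sigma_{i'})=0$ and its analogue for $g'$ read

$$a_\sigma+a_{\sigma g'}=a_{\sigma g}+a_{\sigma gg'},\qquad a_\sigma+a_{\sigma g}=a_{\sigma g'}+a_{\sigma gg'}.$$

Adding them gives $a_\sigma=a_{\sigma gg'}$. The products $gg'$ are the nontrivial elements of $V$. ∎

Let $x\in\mathbb R^4$ have distinct entries, and put $\varepsilon_{ij}(x)=\operatorname{sign}(x_j-x_i)$. Each of the three pairings $m=ij|i'j'$ of the indices defines two intervals, one with endpoints $x_i,x_j$ and one with endpoints $x_{i'},x_{j'}$. These are disjoint for one pairing, nested for another, and crossing for the third. Define

$$f_0^m(x)=\tfrac13-1\{m\text{ is crossing}\},\qquad f_1^m(x)=\tfrac12\bigl(\varepsilon_{ii'}\varepsilon_{jj'}+\varepsilon_{ij'}\varepsilon_{ji'}\bigr)(x).$$

Then $f_1^m$ equals $1,-1,0$ in the three cases, and $\sum_mf_r^m=0$ for $r=0,1$. The kernels

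$$e_{rs}(z_1,\dots,z_4)=\sum_mf_r^m(x)f_s^m(y),\qquad r,s\in\{0,1\},$$

depend only on the pattern. They are constant on cosets, because $V$ fixes each pairing. Their values are in Table 1, together with the sign of the pattern.

These five columns are centered and pairwise orthogonal. Hence every centered kernel that is constant on cosets has a unique representation

$$h=\sum_{r,s=0}^1w_{rs}\,e_{rs}+w_*\operatorname{sgn}. \tag{7}$$

In particular, the kernels of $T^C,T^D,T^E,T^B$ are $e_{00}$, $\frac12(e_{00}+e_{10})$, $\frac12(e_{00}+e_{01})$ and $\frac14\sum e_{rs}$. That of $T^F$ is $\frac34e_{00}+\frac14(e_{01}+e_{10})+\frac1{12}e_{11}-\frac16\operatorname{sgn}$.

Now interchange $x_1$ with $x_2$, or $x_3$ with $x_4$, and keep $y$ fixed. This reverses the sign of the pattern, fixes the pairing $12|34$, and swaps the other two pairings. Write $f_r=f_r^{12|34}$. Using $\sum_mf_r^m=0$, we find that the average of $h$ and its image under either interchange is

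$$\bar h=\frac32\sum_{r,s}w_{rs}\,f_r(x)f_s(y). \tag{8}$$

For an interval $I=(u_1,u_2)$ with $0<u_1<u_2<1$, and small $\delta>0$, let

$$\phi_{I,\delta}=\delta^{-1}\bigl(1_{[u_1,u_1+\delta]}-1_{[u_2,u_2+\delta]}\bigr),\qquad\Phi_{I,\delta}(u)=\int_0^u\phi_{I,\delta}.$$

For a product $R=I\times I'$ of two such intervals let $q_{R,\delta}=\phi_{I,\delta}\otimes\phi_{I',\delta}$.

**Lemma 3.** *Let $h$ be as in (7), and let $\nu\in\mathcal C$. Denote by $p_{11},p_{10},p_{01},p_{00}$ the $\nu$-measures of $I\times I'$, $I\times I'^c$, $I^c\times I'$ and $I^c\times I'^c$. Then*

$$\lim_{\delta\downarrow0}Q_\nu(q_{R,\delta})=12w_{00}\,(p_{11}p_{00}+p_{10}p_{01})+24p_{11}\,(w_{01}p_{01}+w_{10}p_{10}+w_{11}p_{11}). \tag{9}$$

*Proof.* The product $q_{R,\delta}(z_1)q_{R,\delta}(z_2)$ is unchanged when $x_1$ and $x_2$ are interchanged. We may thus replace $h$ by $\bar h$. Write $\phi=\phi_{I,\delta}$ and $\Phi=\Phi_{I,\delta}$. Since $\int\phi=0$,

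$$\iint f_0(x)\phi(x_1)\phi(x_2)\,dx_1dx_2=2\bigl(\Phi(x_3)-\Phi(x_4)\bigr)^2,$$

$$\iint f_1(x)\phi(x_1)\phi(x_2)\,dx_1dx_2=4\,\Phi(x_3)\Phi(x_4).$$

Away from the endpoints of $I$, the function $\Phi$ converges boundedly to $1_I$. So the first expression tends to twice the indicator that exactly one of $x_3,x_4$ lies in $I$. The second tends to four times the indicator that both do. The same holds in the $y$-coordinate. Integrating over $z_3,z_4$ with respect to $\nu$ gives (9). ∎

Put $\ell(u)=1-2u$ and

$$\gamma_0(u,v)=\frac13-2|u-v|\bigl(1-|u-v|\bigr)=\sum_{j\ne0}\frac{e^{2\pi\mathrm ij(u-v)}}{\pi^2j^2},\qquad\gamma_1(u,v)=\ell(u)\ell(v).$$

Both kernels are positive semidefinite.

**Theorem 4.** *Let $T$ be consistent and of degree four. Then $T$ is a linear combination of $T^B,\dots,T^F$, and its kernel has the form (7) with*

$$w_{00}>0,\qquad w_{01},w_{10},w_{11}\ge0 .$$

*Moreover,*

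$$h_2(z_1,z_2)=\frac32\sum_{r,s}w_{rs}\,\gamma_r(x_1,x_2)\,\gamma_s(y_1,y_2). \tag{10}$$

*Under the hypothesis, $nT_n$ converges in distribution to $6\sum_i\lambda_i(\xi_i^2-1)$, where the $\xi_i$ are independent standard normal variables and the $\lambda_i$ are the positive eigenvalues of (10).*

*Proof.* Proposition 2 gives (7), and the kernels of $T^B,\dots,T^F$ listed above span the space of all kernels of this form. For independent uniform $X_3,X_4$ we have $Ef_r(u,v,X_3,X_4)=\gamma_r(u,v)$. Hence (10) follows from (8), with the interchange of $x_3$ and $x_4$.

Take $\nu=P_0$ and intervals of lengths $u,v$ in Lemma 3. Since $K$ is positive semidefinite, dividing (9) by $24uv$ gives

$$w_{00}(1-u)(1-v)+w_{01}(1-u)v+w_{10}u(1-v)+w_{11}uv\ge0$$

for all $u,v\in(0,1)$. So all four weights are nonnegative.

To exclude $w_{00}=0$, let $\mu$ have density $1+\cos(2\pi x)\cos(2\pi y)$. Given $X_1,\dots,X_4$, the $Y_i$ are independent and symmetric about $1/2$. Thus $\varepsilon_{ij}(Y)\varepsilon_{i'j'}(Y)$ has conditional mean zero for every pairing. Both $f_1^m(Y)$ and the sign of the rank vector of $Y$ are linear combinations of such products, the latter being $\varepsilon_{12}\varepsilon_{34}-\varepsilon_{13}\varepsilon_{24}+\varepsilon_{14}\varepsilon_{23}$. Hence $e_{01}$, $e_{11}$ and $\operatorname{sgn}$ have mean zero, and by symmetry so does $e_{10}$. This leaves $0<b(\mu)=w_{00}E_\mu e_{00}$, so $w_{00}\ne0$.

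Now $h_1=0$ and $h_2\ne0$. The last assertion is the limit theorem for degenerate $U$-statistics [Se, Section 5.5.2]. ∎

**Remark 5.** (a) The first-order condition (6) is known [Ch, Ku, CDN]. With constants included, it confines forcing combinations to a space of dimension 15; see [CD]. Hessians at $P_0$ are used in [Ch, KLN] to exclude individual candidates. Theorem 4 shows that the forcing combinations span a space of dimension exactly six. In the decomposition of pattern counts by irreducible representations [EZ], only the partitions $(4)$, $(2,2)$ and $(1,1,1,1)$ occur. We do not determine the boundary of the cone of consistent statistics inside this space.

(b) The sum over a single coset does not force quasirandomness [Ch]. Hence every forcing linear combination of elements of $\mathbb S_4$ has at least eight nonzero coefficients. This extends the bound in [Ch] from coefficients 0 and 1 to arbitrary real coefficients.

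(c) Let $\tau(\mu)$ be Kendall's tau. A kernel for $\tau^2$ is the average, over the three pairings, of the product of the two concordance signs. This average equals $\frac49e_{11}+\frac19\operatorname{sgn}$. Table 1 then gives

$$b_{T^*}=b_{T^C}+\tfrac32\tau^2 . \tag{11}$$

So the consistency of $T^*$, proved in [CDN] by a computer-assisted flag algebra calculation, follows from that of $T^C$. ◁

## 4. Efficiencies

We use Lemma 3 to show that $b$ has no local maximum of finite entropy. This gives the continuity of $J$, and with it an estimate for the null tails that covers moderate and large deviations together. The variance bound (5) then leads to Theorem 9.

### 4.1. Bahadur efficiency

Call $T$ *regular* if it is nonnegative and has the following property. For every copula $\nu=pP_0$ there is a bounded function $q$ such that $qP_0$ has vanishing marginals, $|q|\le p$, and $Q_\nu(q)>0$. Taking $\nu=P_0$ shows that regularity implies $K\neq0$.

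The statistics of Hoeffding and of Blum, Kiefer and Rosenblatt have, up to positive factors, the means

$$b_{\rm H}(\nu)=\int\Delta_\nu^2\,d\nu,\qquad b_{\rm BKR}(\nu)=\int\Delta_\nu^2\,dP_0,\qquad\Delta_\nu(x,y)=\nu([0,x]\times[0,y])-xy ;$$

see [DHS] for their kernels.

**Proposition 6.** *All consistent statistics of degree four are regular. So are the statistics of Hoeffding and of Blum, Kiefer and Rosenblatt.*

*Proof.* The set $S=\{p\ge1\}$ has positive Lebesgue measure. By the Lebesgue density theorem there is a square $W\subset(0,1)^2$ of side $s<1/2$ with $P_0(W\setminus S)\le s^2/100$.

Consider the quadruples $(u_1,u_2,v_1,v_2)$ with $u_1,v_1$ in the first thirds and $u_2,v_2$ in the last thirds of the respective sides of $W$. Let $G$ be the set of those for which all four points $(u_i,v_j)$ lie in $S$. Each of the four conditions fails for a proportion of at most $9/100$, so $G$ has positive measure. Fix a density point $(u_1,u_2,v_1,v_2)\in G$, and let $R=I\times I'=(u_1,u_2)\times(v_1,v_2)$. As $P_0(R)\ge s^2/9$,

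$$p_{11}=\nu(R)\ge P_0(R\cap S)\ge0.9\,P_0(R),\qquad p_{00}\ge1-2s>0. \tag{12}$$

Let $\Omega_\delta=(u_1,u_2,v_1,v_2)+[0,\delta]^4$. To each $(u_1',u_2',v_1',v_2')\in\Omega_\delta$ assign the signed measure with mass $(-1)^{i+j}$ at $(u_i',v_j')$. Its marginals vanish. Integrating these measures against $\delta^{-4}$ times Lebesgue measure on $\Omega_\delta$ gives $q_{R,\delta}P_0$. Integrating only over $G\cap\Omega_\delta$ gives a measure $\tilde q_\delta P_0$ with vanishing marginals. For small $\delta$,

$$|\tilde q_\delta|\le\delta^{-2}1_S,\qquad\|\tilde q_\delta-q_{R,\delta}\|_1\le4\delta^{-4}\operatorname{vol}(\Omega_\delta\setminus G)\to0 .$$

Since $|\delta^2\tilde q_\delta|\le p$, it is enough to show that $Q_\nu(\tilde q_\delta)$ has a positive limit as $\delta\downarrow0$.

The form $Q_\nu$ is uniformly continuous on bounded subsets of $L^1$, and $\|q_{R,\delta}\|_1=4$. In degree four the limit is therefore given by (9). It is positive by Theorem 4 and (12).

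For the other two statistics let $\Psi_q(x,y)=\int_0^x\int_0^yq$. With $q=\tilde q_\delta$, the coefficients of $\theta^2$ in $b_{\rm BKR}(\nu+\theta qP_0)$ and $b_{\rm H}(\nu+\theta qP_0)$ are

$$\int\Psi_q^2\,dP_0\qquad\text{and}\qquad\int\Psi_q^2\,d\nu+2\int\Delta_\nu\Psi_q\,q\,dP_0 .$$

By (4) these are positive multiples of $Q_\nu(q)$. Both expressions are uniformly continuous on bounded subsets of $L^1$, so their limits may be computed with $q=q_{R,\delta}$.

For this choice $\Psi_q=\Phi_{I,\delta}\otimes\Phi_{I',\delta}$, which tends to $1_R$ off the boundary of $R$. The measure with density $\Phi_{I,\delta}\phi_{I,\delta}=\frac12(\Phi_{I,\delta}^2)'$ tends weakly to masses $\frac12$ at $u_1$ and $-\frac12$ at $u_2$, and similarly for $I'$. The two limits are therefore $P_0(R)$ and $\nu(R)+\frac12(\nu(R)-P_0(R))$. Both are positive by (12). ∎

**Proposition 7.** *Let $T$ be regular. No absolutely continuous copula maximizes $b$, so $J(b^*)=\infty$. The function $J$ is an increasing homeomorphism from $[0,b^*)$ onto $[0,\infty)$, and*

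$$J(t)=\frac{t}{k(k-1)\lambda_1}+O(t^{3/2})\qquad\text{as }t\downarrow0. \tag{13}$$

*Proof.* Let $\nu=pP_0\in\mathcal C$, and take $q$ from the definition of regularity. Then $\nu_\theta=\nu+\theta qP_0\in\mathcal C$ for $|\theta|\le1$. By (4), for small $\theta>0$,

$$b(\nu_\theta)+b(\nu_{-\theta})-2b(\nu)=k(k-1)\theta^2Q_\nu(q)+O(\theta^4)>0. \tag{14}$$

This proves the first claim.

As $\mathcal C$ is compact, $b$ is continuous and $H$ is lower semicontinuous, the infimum in (1) is attained and $J$ is lower semicontinuous. Being nondecreasing, $J$ is left-continuous on $(0,b^*]$. It is positive for $t>0$. It is finite for $t<b^*$ because the $\mu_\pi$ are dense.

Let $\nu$ be a minimizer for some $t<b^*$. Then $\nu$ has a density, and by (14) one of $b(\nu_{\pm\theta})$ exceeds $t$. The densities of $\nu_{\pm\theta}$ lie between $0$ and $2p$, so $H(\nu_{\pm\theta})\to H(\nu)$ by dominated convergence. Hence $J$ is right-continuous at $t$. Further, if $0\le t'<t$, then $(1-\epsilon)\nu+\epsilon P_0$ is admissible for $J(t')$ when $\epsilon$ is small. Convexity of $H$ gives $J(t')\le(1-\epsilon)J(t)$. So $J$ is strictly increasing.

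For the upper bound in (13) use $(1+\theta\varphi_1)P_0$, which is a copula for small $\theta>0$ by Lemma 1. Here $b=\binom k2\lambda_1\theta^2+O(\theta^3)$ and $H=\theta^2/2+O(\theta^3)$.

For the lower bound let $\nu=(1+q)P_0$ with $H=H(\nu)\le1$, and put

$$r=\operatorname{sign}(q)\sqrt{2\bigl((1+q)\log(1+q)-q\bigr)} .$$

Then $\|r\|_2^2=2H$. As a function of $q\in[-1,\infty)\setminus\{0\}$, the ratio $|q-r|/r^2$ is continuous, is bounded near $0$, and tends to $0$ at infinity. Therefore $\|q-r\|_1=O(H)$, and $\|q\|_1$ and $\|r\|_1$ are $O(H^{1/2})$. By (4),

$$b(\nu)=\tbinom k2\langle Kr,r\rangle+O(H^{3/2})\le k(k-1)\lambda_1H+O(H^{3/2}).$$

Apply this to a minimizer in (1), and use the bound $J(t)=O(t)$ already proved. ∎

The leading term in (13) agrees with [NP], where $\lambda_1$ is assumed to be simple. In the next proposition the range $t\to0$ is a moderate deviation statement of a known type, see [ES], and we include a short derivation.

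**Proposition 8.** *Let $T$ be regular and $t_1<b^*$. Then*

$$\frac{-\log P_0(T_n\ge t)}{nJ(t)}\to1\qquad\text{as }nt\to\infty,\text{ uniformly in }0<t\le t_1 .$$

*Proof.* By a subsequence argument it suffices to consider $t_n\to t\in[0,t_1]$ with $nt_n\to\infty$.

Suppose first that $t>0$, and let $\epsilon>0$ be small. By (3), for large $n$,

$$\{b(\mu_{\Pi_n})>t+\epsilon\}\subset\{T_n\ge t_n\}\subset\{b(\mu_{\Pi_n})\ge t-\epsilon\}.$$

By (LD), all limit points of $-n^{-1}\log P_0(T_n\ge t_n)$ lie in $[J(t-\epsilon),J(t+2\epsilon)]$. Let $\epsilon\downarrow0$ and use Proposition 7.

Now suppose that $t=0$. Fix $m\ge1$, let $\bar\varphi_i=n^{-1}\sum_{l\le n}\varphi_i(Z_l)$, and put $g_2=h_2-\sum_{i\le m}\lambda_i\varphi_i\otimes\varphi_i$. The $L^2$-norm $v_m$ of $g_2$ tends to zero as $m\to\infty$. We have $U_n(\varphi_i\otimes\varphi_i)=\bar\varphi_i^2+O(1/n)$ with a nonrandom error bound. Hoeffding's decomposition therefore gives

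$$T_n=\binom k2\sum_{i\le m}\lambda_i\bar\varphi_i^2+R_n+O(1/n),\qquad R_n=\sum_{j=2}^k\binom kjU_n(g_j),$$

with bounded, completely degenerate kernels $g_j$ of order $j$. By (MD), for every $c>0$,

$$\frac1{nt_n}\log P_0\Bigl(\binom k2\sum_{i\le m}\lambda_i\bar\varphi_i^2\ge c\,t_n\Bigr)\to-\frac c{k(k-1)\lambda_1}.$$

For $j\ge3$ we have $t_n^{2/j}/t_n\to\infty$. So (BI) yields a constant $c'>0$, depending only on $k$, with

$$\limsup_{n\to\infty}\frac1{nt_n}\log P_0(|R_n|\ge\epsilon t_n)\le-\frac{c'\epsilon}{v_m},$$

where the bound is $-\infty$ if $v_m=0$. Given $\epsilon\in(0,1/2)$, choose $m$ such that $c'\epsilon/v_m>2/(k(k-1)\lambda_1)$. Since $1/n=o(t_n)$, the limit points of $-(nt_n)^{-1}\log P_0(T_n\ge t_n)$ then lie between the two numbers $(1\pm2\epsilon)/(k(k-1)\lambda_1)$. Let $\epsilon\downarrow0$ and use (13). ∎

We can now prove the main result.

**Theorem 9.** *Let $T$ be a consistent statistic of degree four or, more generally, any regular statistic. Let $0<\beta<1$.*

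*(a) The uniform limit relation (2) holds for every $t_0\in(0,b^*)$.*

*(b) For every copula $\mu$ with $b(\mu)>0$,*

$$-\frac1n\log L_n\to J(b(\mu))\quad P_\mu\text{-a.s.},\qquad\lim_{\alpha\downarrow0}\frac{N_T(\alpha,\beta,\mu)}{\log(1/\alpha)}=\frac1{J(b(\mu))}.$$

*Thus the exact Bahadur slope exists and equals $2J(b(\mu))$. It is finite if $b(\mu)<b^*$, and in particular if $\mu$ has a density.*

*Proof.* (a) Fix $\epsilon\in(0,1/2)$ and $t_1\in(t_0,b^*)$. By Proposition 7, $J(t)/t$ extends to a positive continuous function on $[0,t_1]$. Hence there is $\delta\in(0,1/2)$ with $(1+\delta)t_0\le t_1$ and

$$\left|\frac{J((1\pm\delta)t)}{J(t)}-1\right|\le\frac\epsilon2\qquad\text{for }0<t\le t_0 .$$

Let $b=b(\mu)\in(0,t_0]$. By (5) and Chebyshev's inequality,

$$P_\mu(|T_n-b|>\delta b)\le\frac c{\delta^2}\Bigl(\frac1{nb}+\frac1{(nb)^2}\Bigr).$$

The null tail is monotone in $t$, and Proposition 8 applies at $t=(1\pm\delta)b$. So there is an $x_0$, not depending on $\mu$, such that $nb\ge x_0$ implies

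$$P_\mu\bigl((1-\epsilon)nJ(b)\le-\log L_n\le(1+\epsilon)nJ(b)\bigr)>\max(\beta,1-\beta). \tag{15}$$

Put $n^*=\log(1/\alpha)/J(b)$. As $\alpha\downarrow0$, both $n^*$ and $n^*b$ tend to infinity uniformly in $\mu$. For $\alpha$ below a bound that does not depend on $\mu$, (15) therefore holds for all $n\ge n^*/2$. The power then exceeds $\beta$ for all $n\ge n^*/(1-\epsilon)$, and it is less than $\beta$ for $n^*/2\le n<n^*/(1+\epsilon)$. Hence

$$\frac{n^*}{1+\epsilon}\le N_T(\alpha,\beta,\mu)\le\frac{n^*}{1-\epsilon}+1,$$

which proves (2).

(b) By the strong law for $U$-statistics, $T_n\to b(\mu)$ almost surely. The first limit follows from the monotonicity of the null tail and Propositions 7 and 8. This includes the case $b(\mu)=b^*$, where the limit is infinite.

If $b(\mu)<b^*$, the second limit is contained in (a). If $b(\mu)=b^*$, then for every $c>0$ we have $P_\mu(L_n\le e^{-cn})\ge\beta$ for all large $n$. So $N_T\le c^{-1}\log(1/\alpha)+1$ for small $\alpha$, and the limit is zero. ∎

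In what follows, primes mark the quantities that belong to a second statistic $T'$.

**Corollary 10.** *Let $T,T'$ be regular, and let $b(\mu),b'(\mu)>0$. Unless $\mu$ maximizes both $b$ and $b'$, the exact Bahadur efficiency of $T'$ with respect to $T$ exists in $[0,\infty]$ and is given by*

$$\lim_{\alpha\downarrow0}\frac{N_T(\alpha,\beta,\mu)}{N_{T'}(\alpha,\beta,\mu)}=\frac{J'(b'(\mu))}{J(b(\mu))}.$$

*If $T,T'$ are among $T^B,\dots,T^F,T^{DE},T^*$, then the limit also exists in the excluded case, where it equals 1.*

*Proof.* Only the last statement needs an argument. For these seven statistics $a_{1234}=\max_\sigma a_\sigma$, and $b$ attains this value at the uniform distribution on the diagonal. So $b(\mu)=b^*$ implies $T_n=\max_\sigma a_\sigma$ almost surely.

Then $L_n=s_n/n!$, where $s_n\ge1$ counts the permutations that avoid all patterns with a smaller coefficient. By the theorem of Marcus and Tardos [MT], the number of permutations avoiding a fixed pattern grows at most exponentially. Thus $-\log L_n\sim n\log n$, and $N_T\sim\log(1/\alpha)/\log\log(1/\alpha)$ for each of the seven tests. ∎

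### 4.2. Other efficiency concepts

The uniformity in (2) allows the alternative to move with the level. Suppose that $\mu_\theta\in\mathcal C$ and

$$(\mu_\theta-P_0)/\theta\to\eta\ne0\quad\text{in total variation as }\theta\to0. \tag{16}$$

This is weaker than the $L^2$ condition of [BG], and $\eta$ may have a singular part. Put $\kappa(T,\eta)=\lambda_1^{-1}\int h_2\,d\eta^{\otimes2}$.

**Corollary 11.** *(a) Let $T$ be regular. If $\alpha_i\to0$, $\mu_i\to P_0$ weakly and $b(\mu_i)>0$, then*

$$N_T(\alpha_i,\beta,\mu_i)\sim\frac{k(k-1)\lambda_1\log(1/\alpha_i)}{b(\mu_i)}.$$

*(b) Let $T,T'$ be consistent and of degree four, and assume (16). Then $\kappa(T,\eta)>0$. As $(\alpha,\theta)\to(0,0)$ in any manner with $\theta\ne0$,*

$$N_T(\alpha,\beta,\mu_\theta)\sim\frac{2\log(1/\alpha)}{\theta^2\kappa(T,\eta)},\qquad\frac{N_T(\alpha,\beta,\mu_\theta)}{N_{T'}(\alpha,\beta,\mu_\theta)}\to\frac{\kappa(T',\eta)}{\kappa(T,\eta)}. \tag{17}$$

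*Proof.* Part (a) follows from (2), (13) and the continuity of $b$. For (b), the expansion (4) gives $b(\mu_\theta)=6\theta^2\int h_2\,d\eta^{\otimes2}+o(\theta^2)$. It remains to show that this integral is positive.

Each $\gamma_r\otimes\gamma_s$ is a continuous positive semidefinite kernel. By Theorem 4, with $\hat\eta$ the Fourier coefficients of $\eta$,

$$\int h_2\,d\eta^{\otimes2}\ge\frac32w_{00}\sum_{j\neq0,\ l\ne0}\frac{|\hat\eta(j,l)|^2}{\pi^4j^2l^2}.$$

By (16), $\eta$ has vanishing marginals, so $\hat\eta(j,l)=0$ whenever $jl=0$. Also $|\eta|$ gives no mass to the boundary of the square. If the sum were zero, we would therefore have $\eta=0$. ∎

Letting $\alpha\to0$ first in (17) recovers the local Bahadur efficiencies in [BG, Theorem 16]. Letting $\theta\to0$ first, with upper and lower limits in $\theta$, gives the limiting Pitman efficiencies. The joint limit also covers the regimes between the two, which were introduced by Kallenberg [Ka].

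**Remark 12.** Proposition 6 does not extend to consistent statistics of arbitrary degree. Let

$$\psi(s)=\bigl(s-\tfrac1{10}\bigr)^2\bigl(s-\tfrac14\bigr)+\tfrac1{400}=s\bigl(s^2-\tfrac9{20}s+\tfrac3{50}\bigr),$$

which is positive for $s>0$. Splitting twelve observations at random into three groups of four shows that $\psi(b_{T^B})$ is the mean of a consistent statistic of degree twelve. Its rate function satisfies $J(1/400)=J_{T^B}(1/10)$, while $J(t)\ge J_{T^B}(1/4)$ for $t>1/400$. As $J_{T^B}$ is strictly increasing, $J$ has a jump. ◁

## 5. Implementation aspects and examples

By Theorem 4, the counts needed for $T^B,\dots,T^F$ suffice to evaluate any consistent statistic of degree four. Away from the hypothesis we have no closed form for $J$, so the slopes require the solution of (1). The limits in (17), however, need only (10). Let $\Gamma_r$ be the integral operator with kernel $\gamma_r$. We will use

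$$\iint\gamma_0^2=\iint\gamma_0\gamma_1=\frac1{45},\qquad\iint\gamma_1^2=\frac19,$$

and the values $\lambda_1=6/\pi^4$ for $T^B$ and $\lambda_1=3/(2\pi^4)$ for $T^C$ from [NWD, BG].

**Example 13.** The null distribution and efficiency of $T^*$ are not worked out in [BG]. By (11) and (10), its operator is

$$K=\tfrac32\bigl(\Gamma_0\otimes\Gamma_0+\tfrac23\,\Gamma_1\otimes\Gamma_1\bigr).$$

Let $d_m$ be the number of divisors of $m$. Then $\Gamma_0\otimes\Gamma_0$ has the eigenvalue $\pi^{-4}m^{-2}$ with multiplicity $4d_m$. Since $\ell(u)=\sum_{j\ge1}2\sin(2\pi ju)/(\pi j)$, the projection of $\ell\otimes\ell$ onto this eigenspace has squared norm $4d_m\pi^{-4}m^{-2}$.

The rank-one term vanishes on the orthogonal complement of these projections. On their closed span, $K$ has the simple eigenvalues $3x_i/(2\pi^4)$, where $x_1>x_2>\cdots$ are the positive solutions of

$$\sum_{m\ge1}\frac{d_m}{xm^2-1}=\frac38 . \tag{18}$$

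Under the hypothesis, $nT_n^*$ thus converges in distribution to

$$\frac9{\pi^4}\Bigl(\sum_{m\ge1}\frac1{m^2}\sum_{l=1}^{4d_m-1}(\xi_{m,l}^2-1)+\sum_{i\ge1}x_i(\xi_i^2-1)\Bigr),$$

where all $\xi$-variables are independent standard normals.

For $x>1$ the left side of (18) equals $\sum_{r\ge1}\zeta(2r)^2x^{-r}$, with $\zeta$ the Riemann zeta function. At $x=7.7$ it is at most $2.706/7.7+1.172/(7.7\cdot6.7)<3/8$. Hence $x_1<7.7$, and numerically $x_1\approx7.676$.

The Farlie–Gumbel–Morgenstern family has $\eta=(\ell\otimes\ell)P_0$. This gives

$$\kappa(T^*,\eta)=\frac{53\pi^4}{6075\,x_1},\qquad\kappa(T^B,\eta)=\frac{\pi^4}{900},\qquad\frac{\kappa(T^*,\eta)}{\kappa(T^B,\eta)}=\frac{212}{27x_1}\approx1.023 .$$

The bound $x_1<7.7$ proves that the ratio exceeds 1. In this direction $T^B$ is the best of the six tests in [BG, Example 17], so $T^*$ improves on all of them. ◁

**Example 14.** (a) Let $\mu_\theta=(1-\theta)P_0+\theta M$ for $0<\theta<1$, with $M$ uniform on the diagonal. These alternatives have no density. Here $\int h_2\,d\eta^{\otimes2}=\frac32\sum w_{rs}\iint\gamma_r\gamma_s$, so that $\kappa(T^B,\eta)=\pi^4/90$ and $\kappa(T^C,\eta)=\pi^4/45$. In the limit (17), $T^C$ needs half as many observations as $T^B$.

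(b) Suppose that $\int g(x)\ell(y)\,d\eta=\int\ell(x)g(y)\,d\eta=0$ for all continuous $g$. This holds if $E[Y|X]$ and $E[X|Y]$ are constant under each $\mu_\theta$. Then only the term with $r=s=0$ in (10) contributes to $\int h_2\,d\eta^{\otimes2}$. By Theorem 4 we also have $K\ge\frac32w_{00}\,\Gamma_0\otimes\Gamma_0$, so that $\lambda_1\ge3w_{00}/(2\pi^4)$. Hence $\kappa(T,\eta)\le\kappa(T^C,\eta)$. In every such direction, $T^C$ is optimal among all consistent tests of degree four. ◁
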